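\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{The distribution of powerful numbers in short intervals
and arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the $k$-full integers in a randomly placed short interval.
If their expected number tends to infinity more slowly than any
power of the location of the interval, then the count is
asymptotically Gaussian, for every $k\ge2$. As a function of the
length of the interval, the normalized count converges to
fractional Brownian motion with Hurst parameter $k/(2k+2)$. We also
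prove a Gaussian law for square-full numbers in arithmetic
progressions to a large prime modulus. All results are
unconditional.
\end{abstract}

\section{Introduction}

Fix an integer $k\ge2$. A positive integer $n$ is {\em $k$-full} if
$p^k\mid n$ for every prime $p\mid n$. When $k=2$ one also says
{\em square-full}, or {\em powerful}. Let
\[
N(t):=\#\{n\le t^k:\ n\text{ is $k$-full}\}.
\]
Erd\H{o}s and Szekeres \cite{ES} proved that
\[
N(t)\sim c_kt,\qquad
c_k=\prod_p\bigg(1+\sum_{j=1}^{k-1}p^{-1-j/k}\bigg).
\]
The size of the remainder is a classical problem, which is related
to the zeros of the Riemann zeta function; see Bateman and
Grosswald \cite{BG}.

Our subject is the value distribution of the remainder in short
intervals,
\[
S(t,h):=N(t+h)-N(t)-c_kh.
\]
Fix $\tau>1$, let $t$ be uniformly distributed in $[T,\tau T]$, and
take $h=H=H(T)$. There are two regimes to distinguish.

\noindent (1) The {\em microscopic regime}, where $H$ is constant.
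Shiu \cite{Sh} found the limiting distribution of the number of
square-full integers between consecutive squares. Xiong and
Zaharescu \cite{XZ} did the same for $k$-full integers between
consecutive $k$-th powers. These limits are discrete.

\noindent (2) The {\em mesoscopic regime}, where $H\to\infty$. For
$k=2$, Chan \cite{Ch} showed that the variance is asymptotic to a
constant times $H^{2/3}$ when $H$ is a small power of $T$. This is
much smaller than the variance of a Poisson count with the same
mean. To our knowledge, the limiting distribution has not been
determined in this regime for any $k$.

The corresponding question for $k$-{\em free} numbers was answered
by Gorodetsky, Mangerel and Rodgers \cite{GMR}. For intervals whose
length grows more slowly than any power, they obtained a Gaussian
law, and convergence to fractional Brownian motion with Hurst
parameter $1/(2k)$.

We answer the question for $k$-full numbers in the same range. Put
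\begin{equation}\label{eq:A}
\kappa:=\frac{k}{k+1},\qquad
A_k:=\prod_p\Big(1-\frac1p\Big)
\bigg(1+\sum_{j=1}^{k-1}p^{-\frac{k+j}{k+1}}\bigg),
\end{equation}
and
\begin{equation}\label{eq:sigma}
\sigma^2:=C_kH^{\kappa},\qquad
C_k:=-2(k+1)\,\zeta\Big(-\frac1{k+1}\Big)A_k>0.
\end{equation}
For example, $C_2=-36\,\zeta(-1/3)/\pi^2$.

\begin{theorem}\label{thm:clt}
Suppose that $H=H(T)\to\infty$ and that $H\ll T^\delta$ for every
$\delta>0$. Then for every interval $\A$,
\[
\lim_{T\to\infty}\frac1{(\tau-1)T}\,
\mathrm{meas}\Big\{t\in[T,\tau T]:\ \frac{S(t,H)}{\sigma}\in\A\Big\}
=\frac1{\sqrt{2\pi}}\int_{\A}e^{-x^2/2}\,dx .
\]
\end{theorem}

In fact the whole path converges. Let $B$ be fractional Brownian
motion with Hurst parameter $\kappa/2$. This is the centered
Gaussian process with continuous paths and covariance
\begin{equation}\label{eq:fbm}
\E B(u)B(u')=\tfrac12\big(u^\kappa+u'^{\kappa}-|u-u'|^\kappa\big).
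\end{equation}

\begin{theorem}\label{thm:fbm}
Under the hypotheses of theorem \ref{thm:clt}, the random function
$u\mapsto S(t,uH)/\sigma$ converges in distribution to $B$ in the
Skorokhod space $D[0,1]$.
\end{theorem}

Next we turn to arithmetic progressions, with $k=2$. Let $p$ be an
odd prime and $\chi$ the Legendre symbol modulo $p$. Let $Q(X;p,a)$
count the square-full $n\le X$ with $n\equiv a\pmod p$. Here the
role of $H$ is played by $\sqrt X/p$, and the mean and variance
depend on $\chi(a)$. Write $v(y):=\{y\}(1-\{y\})$, and for
$\epsilon=\pm1$ set
\[
m_\epsilon:=2H\sum_{\chi(b)=\epsilon}\frac{\mu^2(b)}{b^{3/2}},
\qquad
\sigma_\epsilon^2:=\sum_{\chi(b)=\epsilon}\mu^2(b)\,
v\Big(\frac{2H}{b^{3/2}}\Big).
\]

\begin{theorem}\label{thm:ap}
Let $p\to\infty$ through primes. Suppose that
$H=\sqrt X/p\to\infty$ and that $H\ll p^\delta$ for every
$\delta>0$. Fix $\epsilon=\pm1$, and choose $a$ uniformly among the
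classes with $\chi(a)=\epsilon$. Then
\[
\frac{Q(X;p,a)-m_\epsilon}{\sigma_\epsilon}
\]
converges in distribution to a standard Gaussian if and only if
$\sigma_\epsilon\to\infty$. This condition always holds for
$\epsilon=1$. It holds for $\epsilon=-1$ if the least quadratic
non-residue modulo $p$ is at most $H^{1/2}$.
\end{theorem}

This is an analogue of the Gaussian law of Fouvry, Ganguly,
Kowalski and Michel \cite{FGKM} for the divisor function in
progressions.

\paragraph{Remarks:} 1. One may also take intervals $(x,x+y]$ with
$x$ uniform in $[X,2X]$, where $y/X^{1-1/k}\to\infty$ and
$y\le X^{1-1/k+o(1)}$. Put $h(x)=(x+y)^{1/k}-x^{1/k}$. The count,
centered by $c_kh(x)$ and divided by $(C_kh(x)^\kappa)^{1/2}$, is
again asymptotically standard Gaussian. To see this, cut $[X,2X]$
into pieces of relative length $\eta$. On each piece, both $h(x)$
and the density of $t=x^{1/k}$ are constant up to a factor
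$1+O(\eta)$. Apply theorem \ref{thm:fbm} and let $\eta\to0$.

2. We do not treat $H=T^\delta$ with $\delta>0$ fixed. Our theorems
also concern convergence in distribution only, and make no claim
about the moments of $S$ itself.

\medskip

The scheme of the proof is the one used for lattice points in thin
annuli by Hughes and Rudnick \cite{HR} and by Wigman \cite{W}. One
smooths the counting function, computes its moments by means of a
lower bound for non-zero sums of radicals, and removes the
smoothing. The linear independence of the radicals that occur here
already underlies the microscopic results \cite{Sh,XZ}.

The unsmoothing in \cite{HR,W} is done in mean square. Here that
would require information on close pairs of $k$-full numbers. We
avoid this by using positivity, which gives an error in $L^1$ that
is small enough to be summed over a whole path. The smoothing is
defined in section \ref{sec:smooth}, and the smooth problem is
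solved in section \ref{sec:dist}. Section \ref{sec:unsmooth}
contains the unsmoothing, and section \ref{sec:ap} treats
progressions. Implied constants may depend on $k$, on $\tau$, and
on the order of the moment under consideration.

\section{Smoothing}\label{sec:smooth}

Let $\D$ be the set of integers
\[
d=b_1^{k+1}b_2^{k+2}\cdots b_{k-1}^{2k-1},\qquad
b_1b_2\cdots b_{k-1}\text{ squarefree}.
\]
By considering the exponent of each prime modulo $k$, one sees that
every $k$-full number has a unique representation $a^kd$ with
$a\ge1$ and $d\in\D$. Hence, with
$\Lambda:=\{d^{1/k}:d\in\D\}$,
\[
N(t)=\sum_{\lambda\in\Lambda}\lfloor t/\lambda\rfloor,\qquad
c_k=\sum_{\lambda\in\Lambda}\frac1\lambda .
\]
From now on $\lambda$ always denotes an element of $\Lambda$.

\begin{lemma}\label{lem:count}
As $y\to\infty$,
\[
\#\{\lambda\le y\}\sim A_ky^\kappa,\qquad
\sum_{\lambda>y}\frac1\lambda\ll y^{-1/(k+1)} .
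\]
\end{lemma}

\begin{proof}
Write
\[
\sum_{d\in\D}d^{-s}
=\prod_p\bigg(1+\sum_{j=1}^{k-1}p^{-(k+j)s}\bigg)
=\zeta\big((k+1)s\big)\sum_{n\ge1}\frac{\gamma(n)}{n^s}.
\]
The Euler factors of the last series have no terms $p^{-js}$ with
$1\le j\le k+1$. It therefore converges absolutely for
$\Re s>1/(k+2)$, and its value at $s=1/(k+1)$ is $A_k$. By
dominated convergence,
\[
\#\{d\in\D:d\le z\}
=\sum_n\gamma(n)\big\lfloor(z/n)^{1/(k+1)}\big\rfloor
\sim A_kz^{1/(k+1)} .
\]
Take $z=y^k$. The second statement follows by partial summation.
\end{proof}

For $y\ge0$ define a function on $\R/\Z$ by
\[
f_y(\theta):=\lfloor\theta+y\rfloor-\lfloor\theta\rfloor-y .
\]
It is the indicator function of the arc $[1-\{y\},1)$ minus its
mean. Thus $|f_y|\le1$, $\int f_y=0$ and $\int f_y^2=v(y)$.
Moreover,
\begin{equation}\label{eq:S}
S(t,h)=\sum_\lambda f_{h/\lambda}(t/\lambda),
\end{equation}
and the series converges absolutely.

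Choose the parameters
\begin{equation}\label{eq:LM}
L:=H^{3(k+1)},\qquad M:=\lceil L^2\rceil .
\end{equation}
Let $K_M$ be the Fej\'er kernel of degree $M$, and put
$g_y:=f_y*K_M$. Then $|g_y|\le1$ and, with $e(x)=e^{2\pi ix}$,
\begin{equation}\label{eq:fourier}
g_y(\theta)=\sum_{0<|n|\le M}\hat g_y(n)e(n\theta),\qquad
|\hat g_y(n)|\le1 .
\end{equation}
Translating an arc by $u$ changes its indicator by at most $2|u|$
in $L^1$. So, uniformly in $y$,
\[
\|f_y-g_y\|_1\le\int_{-1/2}^{1/2}2|u|K_M(u)\,du\ll\frac{\log M}{M}.
\]
Combining this with lemma \ref{lem:count} and \eqref{eq:LM} gives
\begin{equation}\label{eq:small}
\sum_{\lambda\le L}\|f_{h/\lambda}-g_{h/\lambda}\|_1
+\sum_{\lambda>L}\frac h\lambda\ll H^{-2}
\qquad(0\le h\le2H).
\end{equation}

The smooth version of \eqref{eq:S} is
\[
\tilde S(t,h):=\sum_{\lambda\le L}g_{h/\lambda}(t/\lambda).
\]
Let $W_T(u)$ be the random function which equals
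$\tilde S(t,j)/\sigma$ at $u=j/H$, for $j=0,1,2,\dots$, and is
linear between these points. We write $\langle\cdot\rangle_T$ for
the average over $t\in[T,\tau T]$.

\begin{theorem}\label{thm:smooth}
Under the hypotheses of theorem \ref{thm:clt}, $W_T$ converges in
distribution to $B$ in $C[0,1]$. In addition,
\begin{equation}\label{eq:jump}
\frac1\sigma\max_{0\le j\le H}
\big|\tilde S(t,j+1)-\tilde S(t,j)\big|\to0
\quad\text{in probability.}
\end{equation}
\end{theorem}

\section{The distribution of $\tilde S$}\label{sec:dist}

Let $\theta_\lambda$, $\lambda\in\Lambda$, be independent and
uniformly distributed in $\R/\Z$. We compare $\tilde S$ with
\[
Z(h):=\sum_{\lambda\le L}g_{h/\lambda}(\theta_\lambda).
\]
For $y'\ge y$ we have
$f_{y'}(\theta)-f_y(\theta)=f_{y'-y}(\theta+y)$, and the same
identity holds for $g$. Consequently,
\begin{equation}\label{eq:stat}
Z(h')-Z(h)\text{ has the same law as }Z(h'-h)\qquad(h'\ge h).
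\end{equation}

We first deduce theorem \ref{thm:smooth} from propositions
\ref{prop:var} and \ref{prop:mom}, which are proved below.

\begin{proof}[Proof of theorem \ref{thm:smooth}]
For $m\ge2$, the $m$-th cumulant of a centered random variable is a
polynomial, without constant term, in its moments of orders
$2,\dots,m$. If the variable is bounded by $A$, each of these
moments is $O_{A,m}(1)$ times the variance. Cumulants add under
independence. So a sum $Y$ of independent centered variables
bounded by $A$ satisfies
\begin{equation}\label{eq:cum}
|\mathrm{cum}_m(Y)|\ll_{A,m}\E Y^2 .
\end{equation}

Fix $u_1,\dots,u_r\in[0,1]$ and real numbers
$\alpha_1,\dots,\alpha_r$. Put $h_i=\lfloor u_iH\rfloor$ and
$Y=\sum_i\alpha_iZ(h_i)$. By proposition \ref{prop:var},
$\E Z(h)^2/\sigma^2\to u^\kappa$ whenever $h/H\to u\in[0,1]$.
Using \eqref{eq:stat}, we see that the covariances of the
$Z(h_i)/\sigma$ converge to \eqref{eq:fbm}. By \eqref{eq:cum}, the
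cumulants of $Y/\sigma$ of order $m\ge3$ are $O(\sigma^{2-m})$.
Thus all moments of $Y/\sigma$ converge to those of the Gaussian
variable $\sum_i\alpha_iB(u_i)$.

Since $H=T^{o(1)}$, proposition \ref{prop:mom} gives the same
limits for the moments of $\sum_i\alpha_i\tilde S(t,h_i)/\sigma$.
By the method of moments and the Cram\'er--Wold theorem,
\begin{equation}\label{eq:fdd}
\big(\tilde S(t,h_i)/\sigma\big)_{i\le r}\longrightarrow
\big(B(u_i)\big)_{i\le r}\quad\text{in distribution.}
\end{equation}

Next let $0\le i<j\le H+1$ be integers. Propositions
\ref{prop:var} and \ref{prop:mom}, together with \eqref{eq:stat}
and \eqref{eq:cum}, give
\begin{equation}\label{eq:fourth}
\big\langle(\tilde S(t,j)-\tilde S(t,i))^4\big\rangle_T
=\E Z(j-i)^4+o(1)\ll(j-i)^{2\kappa},
\end{equation}
uniformly in $i$ and $j$. Note that $2\kappa\ge4/3$. The fourth
moment of the left side of \eqref{eq:jump} is therefore
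$O(H^{1-2\kappa})=o(1)$, which proves \eqref{eq:jump}. Together
with \eqref{eq:fdd}, this shows that the finite-dimensional
distributions of $W_T$ converge to those of $B$.

Finally, we claim that
\[
\big\langle(W_T(u)-W_T(u'))^4\big\rangle_T\ll|u-u'|^{2\kappa}
\qquad(u,u'\in[0,1]).
\]
At grid points this is \eqref{eq:fourth}. Inside one grid interval
the left side is $O(H^{4-2\kappa}|u-u'|^4)$, which is enough
because $H|u-u'|\le1$. The general case follows from these two by
the triangle inequality. As $W_T(0)=0$ and $2\kappa>1$,
Kolmogorov's criterion \cite[theorem 12.3]{Bi} shows that the $W_T$
are tight in $C[0,1]$.
\end{proof}

\subsection{The variance}

\begin{proposition}\label{prop:var}
Let $V(h):=\sum_\lambda v(h/\lambda)$. Then
\[
\E Z(h)^2=V(h)+O(H^{-2})\qquad(0\le h\le2H).
\]
Moreover, $V(h)\ll h^\kappa$ for all $h\ge0$, and
$V(h)\sim C_kh^\kappa$ as $h\to\infty$.
\end{proposition}

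\begin{proof}
By independence,
$\E Z(h)^2=\sum_{\lambda\le L}\int g_{h/\lambda}^2$. We have
$|\int g_y^2-v(y)|\le2\|f_y-g_y\|_1$ and $v(y)\le y$, so the first
statement follows from \eqref{eq:small}. The bound
$V(h)\ll h^\kappa$ follows from $v(y)\le\min(1,y)$ and lemma
\ref{lem:count}.

By the same lemma, the measures
$h^{-\kappa}\sum_\lambda\delta_{\lambda/h}$ converge to
$A_k\kappa y^{\kappa-1}dy$ on every interval $[\eta,1/\eta]$. The
function $v(1/y)$ is continuous there. The terms with
$\lambda/h\notin[\eta,1/\eta]$ contribute
$O(\eta^\kappa+\eta^{1-\kappa})$ to $h^{-\kappa}V(h)$. Hence
\[
\lim_{h\to\infty}\frac{V(h)}{h^\kappa}
=A_k\kappa\int_0^\infty v(u)u^{-\kappa-1}du
=A_k\int_0^\infty(1-2\{u\})u^{-\kappa}du,
\]
after an integration by parts. Now use the formula
\[
\zeta(s)=s\int_0^\infty\big(\tfrac12-\{u\}\big)u^{-s-1}du
\qquad(-1<s<0)
\]
(see \cite[\S2.1]{Ti}) at $s=\kappa-1=-1/(k+1)$. It shows that the
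limit is $C_k$.
\end{proof}

\subsection{The higher moments}

We use Besicovitch's theorem \cite{Be} in the following form. If
$p_1,\dots,p_r$ are distinct primes, then the $k^r$ positive real
numbers $\prod_ip_i^{e_i/k}$, with $0\le e_i<k$, are linearly
independent over $\Q$.

\begin{lemma}\label{lem:indep}
The numbers $1/\lambda$, $\lambda\in\Lambda$, are linearly
independent over $\Q$. If $\lambda_1,\dots,\lambda_m\le L$, if
$n_1,\dots,n_m$ are integers with $|n_j|\le M$, and if
$\omega:=\sum_jn_j/\lambda_j\ne0$, then
\[
|\omega|\ge(mML^m)^{-k^m}.
\]
\end{lemma}

\begin{proof}
An element $d\in\D$ is determined by the exponents of its prime
factors modulo $k$. So the numbers $d^{-1/k}$ are non-zero rational
multiples of distinct products of the kind in Besicovitch's
theorem. This proves the independence.

The number $\beta=\omega\lambda_1\cdots\lambda_m$ is a non-zero
algebraic integer of degree at most $k^m$. Every conjugate of
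$\lambda_j$ has absolute value $\lambda_j$. Hence every conjugate
of $\beta$ has absolute value at most $mML^m$. The product of the
conjugates of $\beta$ is a non-zero integer, so
$|\beta|\ge(mML^m)^{1-k^m}$. Divide by
$\lambda_1\cdots\lambda_m\le L^m$.
\end{proof}

\begin{proposition}\label{prop:mom}
For every $m\ge1$ there is $K=K(k,m)$ such that, uniformly in
$h_1,\dots,h_m\ge0$,
\[
\bigg\langle\prod_{j=1}^m\tilde S(t,h_j)\bigg\rangle_T
=\E\prod_{j=1}^mZ(h_j)+O\Big(\frac{H^K}{T}\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:fourier}, the left side is
\[
\sum_{\lambda_1,\dots,\lambda_m\le L}\
\sum_{0<|n_1|,\dots,|n_m|\le M}\
\prod_{j=1}^m\hat g_{h_j/\lambda_j}(n_j)\cdot
\big\langle e(\omega t)\big\rangle_T,\qquad
\omega=\sum_j\frac{n_j}{\lambda_j}.
\]
The expectation on the right is the same sum, with
$\langle e(\omega t)\rangle_T$ replaced by
$\E\,e(\sum_jn_j\theta_{\lambda_j})$.

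Call a term {\em diagonal} if
$\sum_{j:\lambda_j=\lambda}n_j=0$ for every $\lambda$. For a
diagonal term both averages equal $1$. For any other term the
expectation vanishes. Lemma \ref{lem:indep} then gives
$\omega\neq0$ and
\[
\big|\langle e(\omega t)\rangle_T\big|
\ll\frac1{T|\omega|}\le\frac{(mML^m)^{k^m}}{T}.
\]
There are $O((LM)^m)$ terms, and their coefficients are at most $1$
in absolute value. By \eqref{eq:LM}, both $L$ and $M$ are bounded
by fixed powers of $H$.
\end{proof}

\section{Unsmoothing}\label{sec:unsmooth}

\begin{proposition}\label{prop:unsmooth}
Under the hypotheses of theorem \ref{thm:clt}, uniformly for
$0\le h\le2H$,
\[
\big\langle|S(t,h)-\tilde S(t,h)|\big\rangle_T\ll H^{-2}.
\]
\end{proposition}

\begin{proof}
Let $\lambda\le L$. For large $T$, the variable $t/\lambda$ runs
through an interval of length at least $1$. Therefore
\[
\big\langle|f_{h/\lambda}-g_{h/\lambda}|(t/\lambda)\big\rangle_T
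\le2\|f_{h/\lambda}-g_{h/\lambda}\|_1 .
\]

Now let $\lambda>L$. Here we use the bound
\[
|f_{h/\lambda}(t/\lambda)|\le
\frac h\lambda+\#\{a\ge1:\ t<a\lambda\le t+h\}.
\]
At most $(\tau T+h)/\lambda$ integers $a\ge1$ can be counted on the
right. Each is counted for a set of $t$ of measure at most $h$. So
$\langle|f_{h/\lambda}(t/\lambda)|\rangle_T\ll h/\lambda$, however
large $\lambda$ is. Sum over $\lambda$ and apply \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of theorems \ref{thm:clt} and \ref{thm:fbm}]
Let
\[
R(t):=\max_{0\le j\le H+1}|S(t,j)-\tilde S(t,j)|,
\]
where $j$ runs over integers. Summing proposition
\ref{prop:unsmooth} over $j$ gives $\langle R\rangle_T\ll1/H$.
Since $N$ is non-decreasing,
\[
S(t,j)-c_k\le S(t,h)\le S(t,j+1)+c_k\qquad(j\le h\le j+1).
\]
It follows that
\[
\sup_{0\le u\le1}\Big|\frac{S(t,uH)}{\sigma}-W_T(u)\Big|
\le\frac{c_k+R(t)}{\sigma}
+\frac1\sigma\max_{0\le j\le H}
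\big|\tilde S(t,j+1)-\tilde S(t,j)\big| .
\]
The right side tends to zero in probability, by \eqref{eq:jump}.
Theorem \ref{thm:fbm} now follows from theorem \ref{thm:smooth}.
Taking $u=1$ gives theorem \ref{thm:clt}, since $B(1)$ is a
standard Gaussian.
\end{proof}

\section{Arithmetic progressions}\label{sec:ap}

In this section $k=2$, so that $\lambda=b^{3/2}$ with $b$
squarefree. We assume the hypotheses of theorem \ref{thm:ap}, and
keep the choice \eqref{eq:LM} of $L$ and $M$. Sums over $b$ run
over squarefree $b$ with $\chi(b)=\epsilon$, and we write
$y_b=H/b^{3/2}$.

Fix $a_0$ with $\chi(a_0)=\epsilon$. We may take $a\equiv a_0r^2$,
with $r$ uniform among the non-zero residues modulo $p$. For each
$b$, choose $w_b$ with
\begin{equation}\label{eq:wb}
w_b^2b^3\equiv a_0\pmod p .
\end{equation}
Then $n^2b^3\equiv a$ if and only if $n\equiv\pm rw_b$. If
$\chi(b)\ne\epsilon$ there are no solutions.

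The condition $n^2b^3\le X$ means $n\le py_b$. The number of
$n\in(0,py]$ with $n\equiv s\pmod p$ is $y+f_y(-s/p)$. Hence
\begin{equation}\label{eq:Q}
Q(X;p,a)-m_\epsilon
=\sum_b\big(f_{y_b}(rw_b/p)+f_{y_b}(-rw_b/p)\big).
\end{equation}

We need a version of lemma \ref{lem:indep} modulo $p$. Its proof
uses the product over all choices of signs, as in
\cite[\S3.2]{W}.

\begin{lemma}\label{lem:modp}
Fix $m$ and let $p$ be large. Let $b_1,\dots,b_s$, with
$1\le s\le m$, be distinct squarefree integers satisfying
$\chi(b_i)=\epsilon$ and $b_i^{3/2}\le L$. If the $n_i$ are
integers with $0<|n_i|\le mM$, then
\[
\sum_{i=1}^sn_iw_{b_i}\not\equiv0\pmod p .
\]
\end{lemma}

\begin{proof}
The product of the $2^s$ forms $\pm x_1\pm\dots\pm x_s$ is even in
each variable. It therefore equals $P(x_1^2,\dots,x_s^2)$, where
$P$ is a homogeneous polynomial with integer coefficients. Put
$D=b_1\cdots b_s$, and consider the integer
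\[
I:=P\big(n_1^2(D/b_1)^3,\dots,n_s^2(D/b_s)^3\big)
=\prod_{\pm}\bigg(D^{3/2}\sum_{i=1}^s\frac{\pm n_i}{b_i^{3/2}}\bigg).
\]
By lemma \ref{lem:indep}, $I\ne0$. Also
$|I|\le(m^2ML^m)^{2^m}<p$, because $H=p^{o(1)}$. So $p\nmid I$.

On the other hand, \eqref{eq:wb} and homogeneity show that $I$ is
congruent modulo $p$ to a unit times
$P(n_1^2w_{b_1}^2,\dots,n_s^2w_{b_s}^2)$. This number has
$\sum_in_iw_{b_i}$ as a factor, so that sum is not divisible by
$p$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:ap}]
Define
\[
\tilde Q:=\sum_{b^{3/2}\le L}
\big(g_{y_b}(rw_b/p)+g_{y_b}(-rw_b/p)\big),\qquad
Y:=\sum_{b^{3/2}\le L}\big(g_{y_b}(\theta_b)+g_{y_b}(-\theta_b)\big),
\]
where the $\theta_b$ are independent and uniform in $\R/\Z$.

We begin with the variance of $Y$. For uniform $\theta$, the
variable $f_y(\theta)+f_y(-\theta)+2\{y\}$ counts how many of the
arcs $[-\{y\},0)$ and $(0,\{y\}]$ contain $\theta$. Up to an
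additive constant it is a Bernoulli variable with parameter
$\{2y\}$, so its variance is $v(2y)$. As in proposition
\ref{prop:var}, \eqref{eq:small} now gives
$\E Y^2=\sigma_\epsilon^2+O(H^{-2})$. If
$\sigma_\epsilon\to\infty$, then by \eqref{eq:cum} the moments of
$Y/\sigma_\epsilon$ converge to those of a standard Gaussian.

Next expand the $m$-th moments of $\tilde Q$ and $Y$ by
\eqref{eq:fourier}. The diagonal terms agree. In any other term,
collect the frequencies belonging to the same $b$ and apply lemma
\ref{lem:modp}. The exponential then has average $-1/(p-1)$ over
$r$, while its counterpart in $Y^m$ has expectation zero. The two
moments therefore differ by $O((LM)^m/p)=o(1)$. Thus
$\tilde Q/\sigma_\epsilon$ is asymptotically standard Gaussian when
$\sigma_\epsilon\to\infty$.

It remains to unsmooth. For each $b$, the point $rw_b/p$ is uniform
on the non-zero multiples of $1/p$ in $\R/\Z$. The function
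$|f_y-g_y|$ is bounded by $2$ and has total variation at most $4$.
So its average over these points is $\|f_y-g_y\|_1+O(1/p)$. For
$b^{3/2}>L$, at most $py_b$ numbers $n^2b^3\le X$ are distributed
among the $(p-1)/2$ classes $a$. The corresponding term of
\eqref{eq:Q} therefore has mean absolute value $O(y_b)$. By
\eqref{eq:small},
\[
\E_r\big|Q(X;p,a)-m_\epsilon-\tilde Q\big|\ll H^{-2}+L/p=o(1).
\]
This proves the Gaussian law when $\sigma_\epsilon\to\infty$.

Conversely, suppose that $\sigma_\epsilon$ is bounded along a
subsequence. Along it, the values of the normalized count are
separated by a fixed positive distance, so their distribution
cannot converge to a Gaussian.

Finally, we bound $\sigma_\epsilon$ from below. Let $q=1$ if
$\epsilon=1$. If $\epsilon=-1$, let $q$ be the least non-residue,
which is a prime, and assume $q\le H^{1/2}$. Put
$z=(4H)^{1/3}q^{-1/2}$, so that $z\ge H^{1/12}$ and $2z<p$ for
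large $p$. The symbol $\chi$ takes a common value on at least half
of the primes $\ell\ne q$ in $[z,2z]$. Pairs of these primes give
$\gg z^2/\log^2z$ squarefree numbers $b=q\ell_1\ell_2$ with
$\chi(b)=\epsilon$. Each satisfies $1/16\le2y_b\le1/2$, and so
contributes $\gg1$ to $\sigma_\epsilon^2$. Hence
$\sigma_\epsilon\to\infty$.
\end{proof}

\end{document}
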